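\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{The ``Charge--Dyon'' System in Any Odd Dimension\\
as a Reduced Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $U(1)$ reduction of the flat isotropic oscillator,
restricted to the invariant cone of pure twistors, gives the
``charge--dyon'' (MICZ--Kepler) system with an $SO(2k)$ monopole in every
odd dimension $D=2k+1$. For $D=3,5$ this is the known
Kustaanheimo--Stiefel or Hurwitz reduction. For $D=9$ it is equivalent to a
reduction of the unconstrained $16d$ oscillator by a nonlinear $U(1)$
action, which gives a Hamiltonian reduction for the octonionic Hopf map.
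We prove that for $D\ge7$ no reduction by a linear action of a compact
group, with coordinates quadratic in the oscillator variables, gives this
system. A quantum version is obtained for all $k$.
\end{abstract}

\section{Introduction}

The Coulomb system keeps its Runge--Lenz vector when the centre is replaced
by a dyon and a suitable inverse-square potential is added. The oscillator
explains this. Nersessian and Ter-Antonian \cite{nt}, following Iwai and
Uwano \cite{iu}, obtained the three-dimensional charge--dyon system by
reducing the $4d$ oscillator on twistor space by $U(1)$. Iwai \cite{iwai}
obtained the five-dimensional system from the $8d$ oscillator and $SU(2)$.
In nine dimensions a change of variables in the Schr\"odinger equation of
the $16d$ oscillator produces an $SO(8)$ monopole \cite{le}. There the
fibre $S^7$ is not a group, and the corresponding reduction was posed as an
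open problem in \cite{mny}.

Meng constructed the charge--dyon system directly in every odd dimension,
both quantum \cite{m1} and classical \cite{m2}. Montgomery \cite{mont}
derived it from a Kepler problem on the cone over $SO(D)$. Spinor
transformations of the Kepler problem in higher dimensions were considered
in \cite{cr}. To our knowledge, however, the oscillator origin of the
system with a monopole has been established only in the dimensions of the
Hopf maps; see the recent accounts \cite{rev}.

In this paper we show that {\bf the charge--dyon system is the $U(1)$
reduction of an oscillator in every odd dimension}. The new step is to
restrict the oscillator to pure twistors. These are known as the
higher-dimensional twistors of massless field theory \cite{bc}. They are
preserved by the oscillator flow, so the restriction only selects initial
data and introduces no constraint forces.

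The plan is the following.

In {\it Section 2} we describe the oscillator and the pure twistors.

In {\it Section 3} we carry out the reduction. For bound states we also
remove the time reparametrization.

In {\it Section 4} we eliminate the purity condition for $D=9$.

In {\it Section 5} we prove that a linear reduction of the usual kind
exists only for $D=3,5$.

In {\it Section 6} we derive the quantum system.

\medskip
Throughout, $D=2k+1\ge3$ and $N=2^k$. The Hermitian $N\times N$ matrices
$\gamma^i$, $i=1,\dots,D$, obey
\[
\gamma^i\gamma^j+\gamma^j\gamma^i=2\delta^{ij}.
\]
Their antisymmetrized products are $\gamma^{ij}$ and $\gamma^{ijl}$; both
are anti-Hermitian. For $x\in\C^D$ we write $\hat x=x^i\gamma^i$, and
$x\cdot y=x^iy^i$ is bilinear. Repeated indices are summed.

\section{Oscillator}

Consider the space of twistors $Z=(z,\pi)\in\C^N\oplus\C^N$ with
\begin{equation}\label{osc}
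\Omega=d\theta,\qquad \theta=2\re(\pi^\dagger dz),\qquad
H=\tfrac12\left(\pi^\dagger\pi+\omega^2z^\dagger z\right).
\end{equation}
This is the flat isotropic oscillator of dimension $2N$. Its equations of
motion are
\begin{equation}\label{eom}
\frac{dz}{d\tau}=\frac{\pi}{2},\qquad
\frac{d\pi}{d\tau}=-\frac{\omega^2z}{2},
\end{equation}
and among its integrals are
\begin{equation}\label{ints}
J^0=\im z^\dagger\pi,\qquad J^{ij}=\re z^\dagger\gamma^{ij}\pi,\qquad
A^i=\tfrac12\left(\pi^\dagger\gamma^i\pi+\omega^2z^\dagger\gamma^iz\right).
\end{equation}
The function $J^0$ generates the $U(1)$ action
$Z\to e^{i\varphi/2}Z$.

\paragraph{Pure spinors.}
For $z\ne0$ the space $L=\{x\in\C^D:\hat xz=0\}$ is isotropic, so
$\dim L\le k$. The spinor $z$ is {\it pure} if $\dim L=k$. We use the
following standard facts \cite{chev}. A maximal isotropic $L$ determines
its spinor up to a factor. The pure spinors form a complex cone $\cC$ of
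dimension $k(k+1)/2+1$, and $Spin(D)$ acts transitively on those of unit
length.

Let $z$ be pure, and let $n$ be a real unit vector orthogonal to
$L\oplus\bar L$. Then $L$ annihilates $\hat nz$, so $\hat nz=\pm z$. We
fix the sign of $n$ by $\hat nz=z$. There is a unique real antisymmetric
matrix $I$ with
\[
In=0,\qquad I^2=-1\ \text{ on } n^\perp,\qquad
L=\{x+iIx:\ x\in\R^D,\ x\perp n\}.
\]
Thus, for real $x$,
\begin{equation}\label{act}
\hat xz=(n\cdot x)z-i\,\widehat{Ix}\,z .
\end{equation}
Put $r=z^\dagger z$. For real $x,y$ the number $z^\dagger\hat xz$ is real
and $\re z^\dagger\hat x\hat yz=r\,x\cdot y$. Together with (\ref{act})
this gives
\begin{equation}\label{fierz}
q^i\equiv z^\dagger\gamma^iz=rn^i,\qquad
z^\dagger\gamma^i\gamma^jz=r\left(\delta^{ij}-iI^{ij}\right).
\end{equation}
In particular $|q|=r$. The map $z\mapsto(q,I)$ identifies $\cC/U(1)$ with
the set of pairs in which $q\neq0$ and $I$ is an orthogonal complex
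structure on $q^\perp$ of a fixed orientation. The other orientation is
obtained by $\gamma^i\to-\gamma^i$.

\paragraph{Pure twistors.}
For $Z\ne0$ consider the linear equations for
$(x,x_0,x_+,x_-)\in\C^{2k+4}$,
\begin{equation}\label{ann}
\hat x\begin{pmatrix}z\\ \pi\end{pmatrix}
=X\begin{pmatrix}z\\ \pi\end{pmatrix},\qquad
X=\begin{pmatrix}x_0&x_+\\ x_-&-x_0\end{pmatrix}.
\end{equation}
Applying $\hat x$ twice gives $x\cdot x=x_0^2+x_+x_-$. So the solutions
form an isotropic subspace, of dimension at most $k+2$. We call $Z$
{\it pure} if this dimension equals $k+2$, that is, if $Z$ is a pure
spinor of $so(D+3,\C)$. Let $\cP$ be the set of pure twistors.

A $GL(2,\C)$ transformation of the doublet $(z,\pi)$ only conjugates $X$,
so it preserves $\cP$. The flow (\ref{eom}) and the $U(1)$ action are of
this form. Hence {\it $\cP$ is invariant under both}.

We now solve the purity condition for $z\ne0$. First let $z$ be any pure
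spinor. The kernel of the map $(x,x_0)\mapsto(\hat x-x_0)z$ is isotropic
for $x\cdot x-x_0^2$, and it contains $L$ and $(n,1)$. So both the kernel
and the image $W_z$ have complex dimension $k+1$. For real $p,a$ we have
\begin{equation}\label{norm}
|(\hat p+ia)z|^2=r(p^2+a^2).
\end{equation}
By counting real dimensions, every element of $W_z$ is uniquely of the form
$(\hat p+ia)z$.

Suppose $Z$ is pure and $z\ne0$. A solution of (\ref{ann}) with $x_+=0$ is
determined by $(x,x_0)$. The solutions with $x_+=x_0=0$ form a space of
dimension at least $k$ and satisfy $\hat xz=0$, so $z$ is pure. The
solutions with $x_+=0$ then form a space of dimension at most $k+1$. Hence
there is one with $x_+=1$, which means that $\pi\in W_z$.

Conversely, let $z$ be pure and $\pi=(\hat p+ia)z$. The identity
\[
(\hat x+x_0)\pi=2(p\cdot x+iax_0)z-(\hat p-ia)(\hat x-x_0)z
\]
extends the above kernel to $k+1$ independent solutions with $x_+=0$. One
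more solution is $(p,-ia,1,p^2+a^2)$, so $Z$ is pure.

Thus {\it a twistor with $z\ne0$ is pure if and only if}
\begin{equation}\label{inc}
z\in\cC,\qquad \pi=(\hat p+ia)z,\qquad p\in\R^D,\quad a\in\R .
\end{equation}
By (\ref{fierz}), the parameters are $p^i=\re(z^\dagger\gamma^i\pi)/r$ and
$a=J^0/r$.

\section{Reduction}

Fix $s\ne0$ and put
\[
\cP_s=\cP\cap\{J^0=s\},\qquad \cM_s=\cP_s/U(1).
\]
On $\cP_s$ the spinor $z$ cannot vanish, so (\ref{inc}) holds everywhere
with $a=s/r$. The points of $\cM_s$ are therefore the triples
\[
(q,p,S),\qquad S=sI,
\]
and $\dim\cM_s=2D+k(k-1)=(k+1)(k+2)$.

Substituting (\ref{inc}) in (\ref{osc}), we get
\begin{equation}\label{th1}
\theta\big|_{\cP_s}=p\cdot dq+2s\,\frac{\im z^\dagger dz}{r}.
\end{equation}
Choose a unit pure spinor $z_0$ with $n=e_D$ and complex structure $I_0$,
and put $S_0=sI_0$. Write $z=\sqrt r\,gz_0$ with $g\in Spin(D)$, and
define $R\in SO(D)$ by $g\hat xg^{-1}=\widehat{Rx}$. Then
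\[
q=rRe_D,\qquad S=RS_0R^{-1},\qquad
g^{-1}dg=\tfrac14(R^{-1}dR)_{ij}\gamma^{ij}.
\]
By (\ref{fierz}), formula (\ref{th1}) becomes
\begin{equation}\label{th2}
\theta=p\cdot dq+\tfrac12\tr\left(S_0R^{-1}dR\right).
\end{equation}
Since $S_0e_D=0$, only the $so(2k)$ part of $R^{-1}dR$ enters. This part is
the canonical connection of $SO(2k+1)\to S^{2k}$, the generalized Dirac
monopole. The differential of (\ref{th2}) is, by definition, the Sternberg
symplectic form for a particle in this field whose colour charge lies on
the $SO(2k)$ orbit of $S_0$. These orbits, $S_0^2=-s^2$ on $\R^{2k}$, are
exactly the magnetic orbits of \cite{m2}.

So $\Omega$ descends to a symplectic form on $\cM_s$, and $\cM_s$ is the
phase space of \cite{m2}. In particular
\[
\{q^i,q^j\}=0,\qquad \{q^i,p^j\}=\delta^{ij},\qquad
\{p^i,p^j\}=-S^{ij}/r^2 .
\]

By (\ref{norm}), for any constant $\alpha$,
\begin{equation}\label{ham}
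H-\alpha=r\left(h+\frac{\omega^2}{2}\right),\qquad
h=\frac{p^2}{2}+\frac{s^2}{2r^2}-\frac{\alpha}{r}.
\end{equation}
The oscillator flow is tangent to $\cP_s$ and commutes with $U(1)$. It
therefore projects to the Hamiltonian flow of the function $H$ on $\cM_s$.
On the surface $H=\alpha$ we have $h=-\omega^2/2$ and $dH=r\,dh$. There the
projected flow is the flow of $h$ in the time $dt=r\,d\tau$. Nothing so far
depends on the sign of $\omega^2$, so all energies are covered.

To reduce the integrals (\ref{ints}), we use (\ref{fierz}) and
\[
\gamma^{ij}\hat p=\gamma^{ijl}p^l+\gamma^ip^j-\gamma^jp^i,\qquad
\hat p\gamma^i\hat p=2p^i\hat p-p^2\gamma^i .
\]
These give
\begin{align*}
J^{ij}&=q^ip^j-q^jp^i+S^{ij},\\
\pi^\dagger\gamma^i\pi&=2p^i(p\cdot q)-p^2q^i+a^2q^i-2S^{ij}p^j
=-2J^{ij}p^j+(p^2+a^2)q^i .
\end{align*}
So $J^{ij}$ is the total angular momentum, and on $H=\alpha$
\[
A^i=-J^{ij}p^j+\alpha\,q^i/r
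\]
is the Runge--Lenz vector. We have obtained the main result.

\medskip\noindent
{\bf Result 1.} {\it For every odd $D\ge3$ and every $s\ne0$, the $U(1)$
reduction of the oscillator (\ref{osc}) on pure twistors at $J^0=s$ is
symplectomorphic to the phase space of the $D$-dimensional charge--dyon
system. Oscillator trajectories of energy $\alpha$ become, in the time
$dt=r\,d\tau$, the charge--dyon trajectories with Coulomb constant $\alpha$
and energy $-\omega^2/2$. The integrals $J^{ij}$ and $A^i$ become the
angular momentum and the Runge--Lenz vector.}

\medskip
In particular, (\ref{fierz}) turns the solutions of the linear equations
(\ref{eom}) into the general solution of the charge--dyon problem, the
precession of the colour $S$ included.

The two classical reductions are special cases. For $k=1$ every nonzero
twistor is pure and $S^{ij}=\pm s\,\varepsilon^{ijl}q^l/r$, which is the
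result of \cite{nt}. For $k=2$ every $z\ne0$ is pure. The charge
conjugation matrix $C$ and the matrices $C\gamma^i$ are then antisymmetric,
so $W_z$ is the hyperplane $z^TC\pi=0$. The real and imaginary parts of
$z^TC\pi$, together with $J^0$, generate $SU(2)$. Thus $\cP_s$ is a level
set of the $SU(2)$ moment map, and we recover \cite{iwai}.

The construction is not tied to the oscillator potential. The flows of
$\pi^\dagger\pi$ and $z^\dagger z$ lie in $SL(2,\R)$, and the flow of
$z^\dagger\gamma^iz$ shifts $p$ in (\ref{inc}). So any Hamiltonian
$F(\pi^\dagger\pi,z^\dagger z,z^\dagger\gamma^iz)$ preserves $\cP_s$, and
it reduces to $F(rp^2+s^2/r,r,q^i)$.

\paragraph{Removing the time reparametrization.}
For bound states one can treat all energies at once. We use the
Ligon--Schaaf device \cite{ls}, in the $sl(2,\R)$ form which Ma, Meng and
Xiao applied to the one-dimensional problem (see \cite{bmm}). Let
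$\alpha>0$ and
\[
K=\tfrac12(\pi^\dagger\pi+z^\dagger z),\qquad B=\re z^\dagger\pi,\qquad
B'=\tfrac12(\pi^\dagger\pi-z^\dagger z).
\]
Let $\phi_\beta$ be the flow of $K$, and put
$\delta_\omega(z,\pi)=(\sqrt\omega\,z,\pi/\sqrt\omega)$. On the part of
$\cP_s$ where $h<0$, define
\[
\Lambda(Z)=\phi_\beta(\delta_\omega Z),\qquad
\omega=\sqrt{-2h(Z)},\qquad \beta=-\omega B(Z)/\alpha .
\]
This map takes values in $\cP_s$ and commutes with $U(1)$ and $Spin(D)$.
By (\ref{ham}), $K\circ\Lambda=\alpha/\omega$.

The form $\vartheta=\theta-dB=\re(\pi^\dagger dz-z^\dagger d\pi)$ is
invariant under $\phi_\beta$ and $\delta_\omega$ for constant parameters.
Its values on their generators $\partial_\beta$ and $\omega\partial_\omega$
are $K$ and $B$. Hence
\[
\Lambda^*\vartheta=\vartheta+B\,\frac{d\omega}{\omega}
+\frac{\alpha}{\omega}\,d\beta=\vartheta-dB ,
\]
so $\Lambda$ preserves $\Omega$.

To invert $\Lambda$ at a given point of $\cP_s$, we must take
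$\omega=\alpha/K$ and solve
\[
\beta=-(B\cos\beta-B'\sin\beta)/K,
\]
with $K,B,B'$ evaluated at that point. We have
$K^2-B^2-B'^2=|z|^2|\pi|^2-B^2\ge s^2>0$. So the right side is a
contraction in $\beta$, and the solution is unique and smooth. Applying
$\delta_\omega^{-1}\phi_{-\beta}$ gives a point with $H=\omega K=\alpha$,
hence with $h=-\omega^2/2$, and this point is the unique preimage.

\medskip\noindent
{\bf Result 2.} {\it For every odd $D\geq 3$, $s\ne0$ and $\alpha>0$, the
map $\Lambda$ induces a symplectomorphism of the whole negative-energy
phase space of the charge--dyon system onto the reduced oscillator
$(\cM_s,K)$. It takes $h$ to $-\alpha^2/2K^2$.}

\section{Nine dimensions}

Let $k=4$, and choose the $\gamma^i$ real and symmetric. Consider the real
$16d$ oscillator
\begin{equation}\label{o16}
\theta_{16}=2\,w\cdot du,\qquad
H_{16}=\tfrac12(w^2+\omega^2u^2),\qquad u,w\in\R^{16}.
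\end{equation}
We shall identify it with the oscillator on $\cP$ by taking real parts:
\[
\Phi(z,\pi)=(u,w)=\sqrt2\,(\re z,\re\pi).
\]
Hitchin \cite{hit} used the analogous recovery of a pure spinor from its
real part for $Spin(6,6)$.

For a unit vector $n$, let $E_\pm(n)\subset\R^{16}$ be the
eight-dimensional eigenspaces of $\hat n$. The group $Spin(9)$ is
transitive on $S^{15}$. Hence every $u\ne0$ lies in $E_+(n)$ for exactly
one $n$, given by the third Hopf map $n^i=u^T\gamma^iu/u^2$.

Let $z$ be pure. For $0\ne x\in L$ the Clifford relation shows that $z$ is
a multiple of $\hat x\hat{\bar x}z$, so $z^Tz=0$. Also
$z\in E_+(n)\otimes\C$, while $\hat y$ maps $E_+(n)$ to $E_-(n)$ for
$y\perp n$. Therefore
\begin{equation}\label{null}
z^Tz=0,\qquad z^T\gamma^iz=0 .
\end{equation}
Conversely, let $z\in E_+(n)\otimes\C$ be nonzero with $z^Tz=0$. Then
$(\hat xz)^T(\hat yz)=(x\cdot y)z^Tz=0$. So the map $x\mapsto\hat xz$ from
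$n^\perp\otimes\C$ to $E_-(n)\otimes\C$ has isotropic image. Its kernel has
dimension at least four, and $z$ is pure. Thus the pure spinors are exactly
\begin{equation}\label{uv}
z=(u+iv)/\sqrt2,\qquad u\ne0,\quad v\in V_u,\quad |v|=|u|,
\end{equation}
where $V_u=E_+(n)\cap u^\perp$ is the tangent space to the Hopf fibre
$S^7$.

From (\ref{inc}), (\ref{null}) and the differentials of (\ref{null}) we get
$\pi^T\pi=0$ and $\pi^Tdz=0$ on $\cP$. It follows that
\begin{equation}\label{pull}
\Phi^*\theta_{16}=\theta,\qquad u^2=z^\dagger z,\qquad
w^2=\pi^\dagger\pi,\qquad u^T\gamma^iu=q^i .
\end{equation}

It remains to invert $\Phi$. By (\ref{inc}) and (\ref{uv}),
\[
w=\hat pu-av .
\]
The vectors $\gamma^iu$ are orthogonal, have length $|u|$, and span
$\R u\oplus E_-(n)=V_u^\perp$. So any $(u,w)$ with $u\ne0$ determines
uniquely $p^i=w^T\gamma^iu/u^2$ and the vector $av\in V_u$. Moreover
$a^2r^2=\Delta$, where
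\begin{equation}\label{quartic}
\Delta=u^2w^2-\sum_{i=1}^9\left(w^T\gamma^iu\right)^2\ \ge0 .
\end{equation}
If $\Delta>0$, the conditions $a>0$ and $|v|=|u|$ determine $a$ and $v$
uniquely and smoothly. Hence $\Phi$ is a diffeomorphism of
$\cP\cap\{J^0>0\}$ onto the open dense set $\{\Delta>0\}\subset\R^{32}$.
By (\ref{pull}) it is symplectic and takes $H$ to $H_{16}$. It also takes
$J^0$ to $\sqrt\Delta$. Result 1 now gives the following.

\medskip\noindent
{\bf Result 3.} {\it On the set $\Delta>0$ the function $\sqrt\Delta$
generates a free $U(1)$ action which preserves the unconstrained $16d$
oscillator (\ref{o16}). The Marsden--Weinstein reduction at
$\sqrt\Delta=s>0$ is the $30$-dimensional phase space of the
nine-dimensional charge--dyon system with the $SO(8)$ monopole. The reduced
Hamiltonian is given by (\ref{ham}).}

\medskip
The action is $u\to u\cos(\varphi/2)-v\sin(\varphi/2)$. It moves $u$ along
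the great circle of the Hopf fibre selected by the momentum, so no group
structure on $S^7$ is needed. By (\ref{pull}), the same reduction applies
to every Hamiltonian $F(w^2,u^2,u^T\gamma^iu)$. This answers the question
of \cite{mny} in the Hamiltonian setting.

\section{Linear reductions}

For $D\ge7$ we have used either an invariant submanifold or a nonlinear
action. We now show that the scheme of \cite{nt,iwai} cannot be used
instead.

Let a compact group $G$ act linearly and symplectically on the phase space
of an isotropic oscillator of any dimension, preserving its Hamiltonian
$H_0$. Suppose that a nonempty open set $U\subset\cM_s$ is symplectomorphic
to an open set in a smooth stratum of a reduced phase space, at any value
of the moment map. We call this a {\it linear reduction} if, up to additive
constants,
\begin{itemize}
\item the coordinates $q^i$ are induced by $G$-invariant quadratic forms
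on the phase space;
\item the function $\frac12r(p^2+s^2/r^2+\omega^2)$, for some $\omega>0$,
is induced by a multiple of $H_0$.
\end{itemize}
The quadratic forms may involve the momenta, so this is more general than
the point transformations covered by Hurwitz's theorem. After a dilation we
may take $\omega=1$, and the last function is then $K$.

Let $\mathfrak g$ be the Lie algebra of constants and $G$-invariant
quadratic forms. Decomposing the phase space into $G$-isotypic components
shows that $\mathfrak g$ is a direct sum of $\R$ and algebras $sp(2l,\R)$,
$u(l,l')$, $so^*(2l)$ \cite{howe}. The defining representation of each of
these occurs in the complexified phase space. So $H_0$ has at most two
eigenvalues in it.

Reduction gives a homomorphism $\rho:\mathfrak g\to C^\infty(U)$. Its image
is the direct sum of an abelian algebra and some of the simple ideals of
$\mathfrak g$. By Theorem 1 of \cite{m2}, $\cM_s$ carries functions
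$J_{AB}$, $A,B=-1,0,\dots,D+1$, which form the algebra
$\mathfrak s=so(2,D+1)$, with
\[
K=J_{-1,0},\qquad q^i=J_{i,-1}-J_{i,D+1}.
\]
Bracketing $q^i$ with $K$ gives $J_{i,0}$, then $J_{i,-1}$, and hence
$J_{i,D+1}$. These generate $\mathfrak s$. So
$\mathfrak s\subset\rho(\mathfrak g)$. Being simple, $\mathfrak s$ projects
injectively into a simple ideal $\mathfrak g_1$ of $\rho(\mathfrak g)$, and
$K$ goes to a multiple of the $\mathfrak g_1$-component of $H_0$.

Let $k\ge3$. Then the complexification of $\mathfrak g_1$ is $sp(d)$,
$sl(d)$ or $so(d)$, where $d$ is the dimension of its defining
representation. In that representation $K$ has at most two eigenvalues.
Now $K$ lies in a standard $so(3,\C)\subset so(D+3,\C)$. Hence it has at
least $2\lambda_1+1$ eigenvalues in an irreducible representation of
highest weight $(\lambda_1,\dots,\lambda_{k+2})$. So only trivial and
half-spin representations of $\mathfrak s$ can occur. (This step is
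familiar from Satake's classification \cite{sat}.) At least one half-spin
representation does occur, and thus
\[
d\ge2^{k+1}.
\]
If $k=3$ and the algebra is $sp(d)$, then $d\ge32$, because the half-spin
representation of $so(10)$ is not self-dual.

Take a point of $U$ where the functions in $\mathfrak g_1$ do not all
vanish. The rank of the matrix of their Poisson brackets there is at most
$\dim U$, and it equals the dimension of a nonzero coadjoint orbit of
$\mathfrak g_1$. The nonzero orbits of $sp(d)$, $sl(d)$, $so(d)$ have
dimension at least $d$, $2d-2$, $2d-6$ respectively \cite{cm}. For $k=3$
these bounds are at least $32$, $30$, $26$, whereas $\dim U=20$. For
$k\ge4$ all three are at least $2^{k+1}>(k+1)(k+2)=\dim U$. This is a
contradiction.

\medskip\noindent
{\bf Result 4.} {\it The charge--dyon system in odd dimension $D\geq3$ is a
linear reduction of an isotropic oscillator if and only if $D=3$ or $D=5$.}

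\section{Quantization}

We quantize on the cone $\cC$, with the K\"ahler metric induced from
$\C^N$ and the measure
\[
d\nu=r^{-c/2}\,d{\rm vol},\qquad c=(k-1)(k-2).
\]
This is the usual pure spinor measure, homogeneous of degree $4k$ in $z$
(cf.\ \cite{bc}). Let $\Box$ be the $\bar\partial$-Laplacian on functions
for this measure. It is normalized to equal minus the Laplace--Beltrami
operator when $c=0$. We put
\[
\hat H=\tfrac18\Box+\tfrac12\omega^2z^\dagger z .
\]
For $k=1,2$ this is the ordinary flat quantum oscillator. For $k\ge3$ the
measure and the operator ordering are part of the definition.

Let $\Delta_\nu$ be the Laplacian for the measure $d\nu$, and let
$\partial_\chi$ generate $z\to e^{i\chi}z$. The gradient of
$\log r^{-c/2}$ is $-c/r$ times the Euler field, and the complex structure
turns the Euler field into $\partial_\chi$. Integration by parts therefore
gives
\begin{equation}\label{box}
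\Box=-\Delta_\nu+\frac{ic}{r}\,\partial_\chi .
\end{equation}

The fibre $F_q$ of the map $z\mapsto q$ is the sphere of radius $\sqrt r$
in the cone of pure half-spinors of $so(2k)$. That cone has real dimension
$k(k-1)+2$. Classically, (\ref{inc}) says that the momenta along $F_q/U(1)$
vanish. We impose the antiholomorphic half of these constraints, together
with $\hat J^0=-\frac i2\partial_\chi=s$, where $m=2s$ is a non-negative
integer. That is, we call a smooth function $\Psi$ on $\cC$ {\it physical}
if on each $F_q$ it agrees with a holomorphic homogeneous polynomial of
degree $m$ in $z$.

By the Borel--Weil theorem, the restrictions of these polynomials form the
irreducible representation of $Spin(2k)$ with highest weight
$(s,\dots,s,\pm s)$. The sign is reversed by $\gamma^i\to-\gamma^i$. So
physical functions are the sections of the monopole bundle of \cite{m1}.

The vector fields $\gamma^iz$ are tangent to $\cC$. Indeed, $\hat nz=z$ is
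radial, and $\hat xz=\hat x\hat nz$ is an infinitesimal rotation for
$x\perp n$. They are half the gradients of the $q^i$, so they are
orthogonal to $F_q$. They are also mutually orthogonal, with squared length
$r$. Let $\nabla_i$ be the derivative along $\gamma^iz/2r$. This field
projects to $\partial/\partial q^i$, and the rotations $\hat x\hat n$ have
no $so(2k)$ component. So $\nabla_i$ is the covariant derivative in the
monopole field, and
\[
|d\Psi|^2=4r\sum_i|\nabla_i\Psi|^2+|d_F\Psi|^2,
\]
where $d_F$ is the differential along the fibre.

Let $d\sigma$ be the invariant probability measure on the fibre. It is
preserved by parallel transport. Since
${\rm vol}\,F_q\propto r^{(k(k-1)+1)/2}$, we have
\[
d\nu\ \propto\ r^{-c/2}\,r^{-D/2}\,r^{(k(k-1)+1)/2}\,d^Dq\,d\sigma
=r^{-1}\,d^Dq\,d\sigma .
\]
The last two formulas give $\Delta_\nu=4r\nabla_i\nabla_i+\Delta_F$, where
$\Delta_F$ is the Laplacian of the fibre.

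Holomorphic functions on a K\"ahler cone are harmonic. For physical $\Psi$
this gives
\[
-\Delta_F\Psi=\frac{m\,(m+k(k-1))}{r}\,\Psi .
\]
Also $\partial_\chi\Psi=im\Psi$ and $k(k-1)-c=2(k-1)$. Substituting in
(\ref{box}), we find
\[
\Box\Psi=\left(-4r\nabla_i\nabla_i+\frac{4s(s+k-1)}{r}\right)\Psi .
\]

\medskip\noindent
{\bf Result 5.} {\it For every $k\ge1$ and $s=0,\frac12,1,\dots$, the
operator $\hat H$ preserves the physical functions, and on them}
\[
\hat H-\alpha=r\left(\hat h+\frac{\omega^2}{2}\right),\qquad
\hat h=-\frac12\nabla_i\nabla_i+\frac{s^2+(k-1)s}{2r^2}-\frac{\alpha}{r}.
\]

\medskip
The operator $\hat h$ is exactly the quantum charge--dyon Hamiltonian of
\cite{m1}, including the term $(k-1)s$, which has no classical counterpart.
Its bound states have energies $-\alpha^2/2(l+k+s)^2$, $l=0,1,\dots$
\cite{m1}. They are therefore eigenfunctions of the oscillator $\hat H$
with the equidistant levels $\alpha=\omega(l+k+s)$.

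\begin{thebibliography}{99}
\bibitem{nt} A.~Nersessian, V.~Ter-Antonian, {\it ``Charge-dyon'' system as
the reduced oscillator}, ICTP preprint IC/94/128 (1994).
\bibitem{iu} T.~Iwai, Y.~Uwano, J.~Math.~Phys. {\bf 27} (1986), 1523.
\bibitem{iwai} T.~Iwai, J.~Geom.~Phys. {\bf 7} (1990), 507.
\bibitem{le} V.-H.~Le, T.-S.~Nguyen, N.-H.~Phan, J.~Phys. {\bf A42} (2009),
175204.
\bibitem{mny} R.~Mkrtchyan, A.~Nersessian, V.~Yeghikyan, {\it Hopf maps and
Wigner's little groups}, arXiv:1008.2589.
\bibitem{m1} G.~Meng, J.~Math.~Phys. {\bf 48} (2007), 032105,
arXiv:math-ph/0507028.
\bibitem{m2} G.~Meng, {\it The Poisson realization of $so(2,2k+2)$ on
magnetic leaves and generalized MICZ-Kepler problems}, arXiv:1211.5992.
\bibitem{mont} R.~Montgomery, {\it MICZ-Kepler = dynamics on the cone over
the rotation group}, arXiv:1305.1063.
\bibitem{cr} B.~Cordani, C.~Reina, Lett.~Math.~Phys. {\bf 13} (1987), 79;\\
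L.~I.~Komarov, Le Van Hoang, Theor.~Math.~Phys. {\bf 99} (1994), 437.
\bibitem{rev} L.~G.~Mardoyan, {\it Superintegrability and
Coulomb-oscillator duality}, arXiv:2411.07733;\\
E.~Khastyan, L.~Mardoyan, A.~Nersessian, H.~Shmavonyan, arXiv:2612.31383.
\bibitem{bc} N.~Berkovits, S.~A.~Cherkis, {\it Higher-dimensional twistor
transforms using pure spinors}, arXiv:hep-th/0409243, and the work of
L.~P.~Hughston cited there.
\bibitem{chev} C.~Chevalley, {\it The Algebraic Theory of Spinors},
Columbia University Press, 1954.
\bibitem{ls} T.~Ligon, M.~Schaaf, Rep.~Math.~Phys. {\bf 9} (1976), 281.
\bibitem{bmm} Z.~Bai, J.~Ma, G.~Meng, {\it Symmetry regularization of 1D
generalized Coulomb problems}, arXiv:2606.08900, Section 3.
\bibitem{hit} N.~Hitchin, Quart.~J.~Math. {\bf 54} (2003), 281.
\bibitem{howe} R.~Howe, Trans.~Amer.~Math.~Soc. {\bf 313} (1989), 539.
\bibitem{sat} I.~Satake, Amer.~J.~Math. {\bf 87} (1965), 425.
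\bibitem{cm} D.~Collingwood, W.~McGovern, {\it Nilpotent Orbits in
Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
\end{thebibliography}
\end{document}
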